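\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Metastable Behaviour of Arbitrary Dissipative Systems\\ under Small L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector field in $\R^d$ is perturbed by a small non-degenerate L\'evy noise with heavy tails, for instance a stable one. The field is only required to be locally Lipschitz and strongly confining at infinity. We prove that, on the time scale given by the tail of the L\'evy measure and along subsequences, the perturbed system converges to a Markov process whose states are mutually singular invariant measures of the flow. The limit has discrete spectrum, and the rescaled small eigenvalues of the generator converge to this spectrum. The proof rests on three estimates whose constants depend neither on the noise intensity nor on the dynamics inside the confining ball: a two-sided bound for the transition density with respect to the stationary law, a Weyl bound for the eigenvalues, and an error bound for a Markov chain on a fixed grid. For multi-well potentials we obtain the spectral picture anticipated by Burghoff and Pavlyukevich.
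\end{abstract}

\tableofcontents

\section{Introduction}

A dynamical system exposed to a weak random force does not stay in one statistical regime forever. It settles near an invariant measure of the unperturbed flow, remains there for a long time, and is then carried by the noise to another one. Freidlin \cite{Fre} has advocated the general view that the long-time effect of a small perturbation should be described as a motion on the set of invariant measures. We ask whether such a description is available for \emph{every} system, and whether the motion is Markovian.

For Brownian perturbations the classical answer is the theory of Freidlin and Wentzell \cite{FW}. It starts from a finite list of invariant sets and attaches to them a hierarchy of exponentially long time scales. In the reversible case these scales are the inverses of the small eigenvalues of the generator \cite{BGK}. Both the scales and their number depend on the vector field.

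Imkeller and Pavlyukevich \cite{IP} found that heavy tails lead to a different picture. For a multi-well potential on the line and a L\'evy noise with regularly varying tails there is a single, polynomial, time scale. On this scale the process converges to a Markov chain on the local minima, and the rate of a transition is the intensity of the jumps which perform it. H\"ogele and Pavlyukevich \cite{HP} extended the result to hyperbolic systems in $\R^d$ with finitely many uniquely ergodic attractors. A reaction--diffusion equation is treated in \cite{DHI}, and a large deviations approach which also covers truncated jumps is developed in \cite{WR}.

All these works take the phase portrait as an input and solve an exit problem for each attractor. For a general vector field this cannot be done. There may be infinitely many sinks \cite{New}, continua of equilibria, attractors with many invariant measures, or open sets of orbits without time averages.

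Less is known about the spectrum. Burghoff and Pavlyukevich \cite{BP} anticipated that for a potential with $N$ wells and $\alpha$-stable noise of intensity $\e$ the generator has $N$ eigenvalues of order $\e^\alpha$, which are given by the limiting chain and are separated from the rest of the spectrum. They proved this for a finite-state discretisation. For the equation itself they point to two obstacles: no self-adjoint realisation of the generator is known, and the stationary law is not explicit.

In this paper we show that heavy-tailed metastability needs no hypothesis on the phase portrait. For every confined vector field, the limit points on the time scale of \cite{IP} are Markov processes on invariant measures, and the small eigenvalues converge (Theorem~\ref{th:main}). The reason is that on this time scale the transition semigroup obeys estimates which do not depend on the drift (Theorem~\ref{th:unif}). The usual heat kernel bounds for such equations, such as \cite{BJ}, compare the kernel with the stable density and deteriorate as the drift grows, and the large drift analysis of \cite{BK} relies on incompressibility. We compare the kernel with the unknown stationary law instead. When attractors are present, we identify the transition rates between them and settle the question of \cite{BP} in every dimension (Theorem~\ref{th:rates}).

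Two observations drive the proofs. First, a jump drawn from a density spreads the process over a ball, and no drift can prevent such a jump. Hence all transition probabilities are comparable with what the perturbed dynamics makes of Lebesgue measure. Second, a slowly varying observable cannot depend on fine details of the position, since the small jumps would change it quickly. Hence no slow variable is lost in the limit, and the Markov property survives.

Several tools are borrowed. Splitting a process at distinguished jumps goes back to Meyer \cite{Mey} and is a familiar way to verify Doeblin's condition. That jumps can make regularity assumptions superfluous is known from Kulczycki's theorem on intrinsic ultracontractivity in arbitrary bounded domains \cite{Kul}. The reduction of the error of a Markov state model to a projection error is in the spirit of \cite{SNS}. Our passage to the limit adapts the convergence of operators on varying Hilbert spaces \cite{KS} and the theory of semigroups converging on a subspace \cite{Bob}. We prove what we need of these tools.

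\section{Object of study and main results}

We study the solutions of
\begin{equation}\label{eq:main}
X^\e_t(x)=x+\int_0^t b(X^\e_s(x))\,ds+\e L_t,\qquad x\in\R^d,\quad 0<\e\le1 .
\end{equation}

\noindent Assumptions on $L$:
\begin{enumerate}
\item[\textbf{L1}] $L$ is a L\'evy process in $\R^d$ with Gaussian covariance $\Sigma\ge0$, drift $a\in\R^d$ and L\'evy measure $\nu$, whose tail $H(u)=\nu(|z|>u)$ is positive for all $u$. We put
\[
\lambda_\e=H(1/\e)/H(1)\in(0,1],\qquad \nu_\e(A)=\nu(A/\e).
\]
\item[\textbf{L2}] There are $0<\alpha\le\beta$ and $c_0>0$ such that for all $0<\e\le1$
\[
\nu_\e(dz)\ge\lambda_\e\, j(z)\,dz,\qquad j(z)=c_0\min\{|z|^{-d-\alpha},|z|^{-d-\beta}\}.
\]
\end{enumerate}
Assumptions on $b$:
\begin{enumerate}
\item[\textbf{B1}] $b\colon\R^d\to\R^d$ is locally Lipschitz.
\item[\textbf{B2}] There are $c_1,c_2>0$ and $R_0\ge1$ such that $\la b(y),y\ra\le-c_1|y|^{2+c_2}$ for $|y|\ge R_0$.
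\end{enumerate}

These four assumptions are in force throughout. If $\nu$ is $\alpha$-stable with an angular density bounded from below, then \textbf{L2} holds with $\lambda_\e=\e^\alpha$. Regularly varying tails of any index are also admitted, see Appendix~\ref{a:rv}. On the other hand, \textbf{L2} excludes the one-sided and the compound Poisson noises allowed in \cite{IP,HP}. Condition \textbf{B2} is the $d$-dimensional form of the growth condition of \cite{IP}. Inside the ball $|y|<R_0$ the field is arbitrary. Well-posedness of \eqref{eq:main} is recalled in Appendix~\ref{a:ex}.

We call a constant \emph{universal} if it depends only on $d$, the law of $L$ and $\alpha,\beta,c_0,c_1,c_2,R_0$. In particular it is independent of $\e$, and of the size and the Lipschitz constant of $b$. We write
\[
\theta=d/\alpha,\qquad \kappa(\e)=\e+\int_{|z|>1}\min\{1,\e|z|\}\,\nu(dz),
\]
and note that $\kappa(\e)\downarrow0$ and $\lambda_\e\downarrow 0$ as $\e\downarrow0$.

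Let $P^\e_t(x,\cdot)$ be the law of $X^\e_{t/\lambda_\e}(x)$. We shall see that there is a unique stationary law $\pi_\e$. Let $G_\e$ be the generator of $(P^\e_t)$ in $L^2(\pi_\e)$, so that $\lambda_\e G_\e$ generates $X^\e$. Eigenvalues are always counted with algebraic multiplicity. Let $\Phi$ be the semiflow of $b$, and let $\M$ be the set of its invariant probability measures. By \textbf{B2}, $\M$ is compact in the weak topology. Since $X^\e$ may keep moving along an attractor, we observe it through the empirical measures
\[
\bar X^{\e,h}_t=\frac1h\int_t^{t+h}\delta_{X^\e_{s/\lambda_\e}(x)}\,ds .
\]

\begin{theorem}\label{th:main}
Let $x\in\R^d$. Every sequence $\e\downarrow0$ has a subsequence along which the following statements hold, with a universal constant $C$.
\begin{enumerate}
\item[(a)] For suitable $h_\e\to0$,
\[
\bar X^{\e,h_\e}_t\to Y_t,\qquad t>0,
\]
in the sense of finite-dimensional distributions, where $Y$ is a stochastically continuous, time-homogeneous Markov process in $\M$.
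\item[(b)] The laws $\pi_\e$ converge weakly to some $\pi\in\M$. There is a $\sigma$-algebra $\mathcal G$ of sets which are $\Phi$-invariant modulo $\pi$, such that the stationary law $\hat\pi$ of $Y$ is the distribution under $\pi$ of the conditional measure $\mu_y=\pi(\,\cdot\,|\mathcal G)(y)$. In particular, outside a $\hat\pi$-null set the states of $Y$ are mutually singular.
\item[(c)] For $0<t\le1$, the law of $Y_t$ and the transition function of $Y$ over time $t$ have densities with respect to $\hat\pi$ which lie between $C^{-1}t^{1+\theta}$ and $Ct^{-1-\theta}$.
\item[(d)] The generator $G$ of $Y$ in $L^2(\hat\pi)$ has compact resolvent. For every $\Lambda\ge1$ it has at most $C\Lambda^\theta$ eigenvalues with real part at least $-\Lambda$. If the boundary of a disc in $\mathbb C$ contains no eigenvalue of $G$, then for small $\e$ the operators $G_\e$ and $G$ have the same number of eigenvalues in this disc.
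\end{enumerate}
\end{theorem}

In this generality one has to pass to subsequences: Section~\ref{s:sharp} contains a planar field for which $\pi_\e$ does not converge. The next theorem, from which Theorem~\ref{th:main} is derived, involves no limit at all.

\begin{theorem}\label{th:unif}
For every $0<\e\le1$ there is a unique stationary law $\pi_\e$. It has full support, and the following estimates hold with a universal constant $C$.
\begin{enumerate}
\item[(a)] For all $x\in\R^d$ and $2\lambda_\e\le t\le1$,
\begin{equation}\label{eq:two}
C^{-1}t^{1+\theta}\,\pi_\e\le P^\e_t(x,\cdot)\le Ct^{-1-\theta}\,\pi_\e .
\end{equation}
\item[(b)] $G_\e$ has compact resolvent. For $1\le\Lambda\le1/\lambda_\e$ it has at most $C\Lambda^\theta$ eigenvalues with real part at least $-\Lambda$.
\item[(c)] Take a grid of cubes of side $\delta\le d^{-1/2}$, and merge all cubes which do not meet the ball $|y|\le2R_0$ into one cell. Let $2\lambda_\e\le t\le1$, $x\in\R^d$ and $N\ge1$. The sequence of the cells containing $X^\e_{kt/\lambda_\e}(x)$, $1\le k\le N$, is within total variation distance
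\[
CN\,t^{-1-\theta}\big(\delta^\alpha+\kappa(\e)\big)^{1/2}
\]
of the finite Markov chain which has the same law at $k=1$ and moves from a cell $B$ to a cell $B'$ with probability $\pi_\e(B)^{-1}\int_BP^\e_t(y,B')\,\pi_\e(dy)$.
\end{enumerate}
\end{theorem}

By the Chapman--Kolmogorov equation, the bounds \eqref{eq:two} obtained at time $t$ remain valid at all later times. For stable noise the exponents in (b) and in the upper bound of (a) are optimal, see Section~\ref{s:sharp}.

To compute transition rates we need one more assumption.
\begin{enumerate}
\item[\textbf{L3}] $H$ is regularly varying with index $-r<0$, and there is an absolutely continuous measure $\nu_0$ such that $\lambda_\e^{-1}\int f\,d\nu_\e\to\int f\,d\nu_0$ for all bounded continuous $f$ vanishing near the origin.
\end{enumerate}
An \emph{attractor} is a non-empty compact, forward invariant, asymptotically stable set of $\Phi$. Nothing is assumed about the dynamics on it.

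\begin{theorem}\label{th:rates}
Assume \textbf{\textup{L3}}. Let $A_1,A_2,\dots$ be finitely or countably many disjoint attractors whose basins $D_i$ cover $\R^d$ up to a Lebesgue null set. Put $\M_i=\{\mu\in\M:\mu(A_i)=1\}$ and
\[
q_j(\mu)=\int\nu_0(D_j-y)\,\mu(dy),\qquad \mu\in\M_i,\quad j\ne i.
\]
\begin{enumerate}
\item[(a)] Every limit in Theorem~\ref{th:main} satisfies $\hat\pi(\M_i)=\pi(A_i)>0$, and for $j\neq i$
\[
t^{-1}\P_\mu(Y_t\in\M_j)\to q_j(\mu)\quad\text{in }L^1(\M_i,\hat\pi),\qquad t\downarrow0 .
\]
\item[(b)] Suppose that each $\M_i$ consists of one measure $\mu_i$, and that the chain with rates $q_{ij}=q_j(\mu_i)$ does not explode. If $x\in D_i$, then Theorem~\ref{th:main} holds without passing to a subsequence, and $Y$ is this chain started at $\mu_i$.
\item[(c)] Suppose that there are $N<\infty$ attractors, all of them points, and let $Q$ be the generator of this chain. Then $N$ eigenvalues of $G_\e$ converge to those of $Q$, and the supremum of the real parts of all other eigenvalues tends to $-\infty$. For $x\in D_i$, the finite-dimensional distributions of $X^\e_{t/\lambda_\e}(x)$, $t>0$, converge without averaging.
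\end{enumerate}
\end{theorem}

As an example, let $b=-\nabla U$ for a $C^2$ Morse function $U$ with local minima $m_1,\dots,m_N$, and let $\nu(dz)=|z|^{-d-\alpha}dz$. The stable manifolds of the remaining critical points are null sets, so Theorem~\ref{th:rates}(c) applies with
\[
q_{ij}=\int_{D_j}\frac{dy}{|y-m_i|^{d+\alpha}},\qquad i\ne j.
\]
The convergence of the process in this situation is due to \cite{IP,HP}. The spectral statement is new. The generator of $X^\e$ has the eigenvalues $\e^\alpha(z_k+o(1))$, where $z_1,\dots,z_N$ are the eigenvalues of $Q$, and the rest of its spectrum lies to the left of $-\Lambda\e^\alpha$ for every fixed $\Lambda$ and small $\e$. This is the picture anticipated in \cite{BP}.

Theorem~\ref{th:unif} has no Gaussian counterpart, whatever time scale is used. Replace $L$ by a Brownian motion, fix $\e$, and take a potential with $N$ wells in the unit ball. By deepening the wells we can make $N$ eigenvalues as small and the mixing time as long as we please, and $N$ is arbitrary. With heavy tails a long-lived state must occupy a definite volume, and there is room for only boundedly many of them.

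Section~\ref{s:jump} contains the basic comparison of transition probabilities, and Section~\ref{s:cubes} deduces Theorem~\ref{th:unif} from it. Theorems~\ref{th:main} and~\ref{th:rates} are proved in Sections~\ref{s:meta} and~\ref{s:rates}. Section~\ref{s:sharp} gives the examples announced above.

\section{Dynamics after a selected jump}\label{s:jump}

In this section and the next one, $\e$ is fixed and mostly omitted from the notation, and $C$ denotes universal constants. We put $Z_t=X^\e_{t/\lambda}$, $\gamma=c_2/2$, $w(y)=(1+|y|)^{-d-\beta}$ and
\[
\Gamma_t(A)=\int_0^t\!\int w(y)P_u(y,A)\,dy\,du .
\]
The measure $\Gamma_t$ has mass $t\int w$ and does not depend on the initial point.

\begin{prop}\label{p:comp}
For every $x\in\R^d$,
\begin{align}
P_t(x,\cdot)&\le C(1+\lambda/t)^{(d+\beta)/\gamma}\,t^{-1-\theta}\,\Gamma_t, &&0<t\le1,\label{eq:up}\\
P_{2t}(x,\cdot)&\ge C^{-1}\Gamma_t, &&\lambda\le t\le1.\label{eq:low}
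\end{align}
\end{prop}

The proof needs two preparations. The drift enters the estimates only through the first.

\subsection{Return from infinity}

\begin{lemma}\label{l:ret}
For $x\in\R^d$, $T>0$, $s\ge1$ and $\rho\ge2R_0$,
\begin{align}
\E_x\int_0^T|X_u|^\gamma\,\I{|X_u|\ge2R_0}\,du&\le C(1+\kappa(\e)T),\label{eq:occ}\\
\P_x(|X_s|\ge2\rho)&\le C\big(\rho^{-\gamma}+\kappa(1/\rho)\big).\label{eq:tight}
\end{align}
A stationary law exists, and every stationary law $\pi$ satisfies
\begin{equation}\label{eq:mom}
\int_{|y|\ge2R_0}|y|^\gamma\,\pi(dy)\le C\kappa(\e).
\end{equation}
\end{lemma}

\begin{proof}
The generator of $\e L$ is
\[
\mathcal I_\e f(y)=\tfrac{\e^2}2\tr(\Sigma\nabla^2f(y))+\e\la a,\nabla f(y)\ra
+\int\big[f(y+\e z)-f(y)-\e\la z,\nabla f(y)\ra\I{|z|\le1}\big]\nu(dz),
\]
and $|\mathcal I_\e f|\le C\kappa(\e)\|f\|_{C^2}$. Let $\chi$ be a smooth non-decreasing function which equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. The function $f(y)=\int_0^{|y|}\chi(u/R_0)u^{-1-\gamma}du$ belongs to $C_b^2$, and \textbf{B2} gives $\la b,\nabla f\ra\le-c_1|y|^\gamma\chi(|y|/R_0)$. It\^o's formula yields \eqref{eq:occ}.

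For $f(y)=\chi(|y|/\rho)$ we have $\la b,\nabla f\ra\le0$ and, by scaling, $|\mathcal I_\e f|\le C\kappa(\e/\rho)$. Stopping when $|X|$ reaches $2\rho$, we get
\begin{equation}\label{eq:exit}
\P_y\Big(\sup_{u\le T}|X_u|\ge2\rho\Big)\le CT\kappa(1/\rho),\qquad |y|\le\rho .
\end{equation}
By \eqref{eq:occ}, the process avoids the ball $|y|\le\rho$ during $[s-1,s]$ with probability at most $C\rho^{-\gamma}$. The strong Markov property and \eqref{eq:exit} now give \eqref{eq:tight}. A stationary law exists by the Krylov--Bogolyubov theorem. To obtain \eqref{eq:mom}, integrate \eqref{eq:occ} against it, divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Selected jumps}

The jumps $(s,z)$ of $Z$ form a Poisson random measure with intensity $ds\,\nu_\e(dz)/\lambda$. By \textbf{L2}, on an enlarged probability space this measure is the sum of two independent Poisson measures, the first of which has intensity $ds\,j(z)dz$. We give the points of the first one independent marks, uniform on $[0,1]$.

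Fix $T>0$ and a Borel function $0\le k(s,y,z)\le j(z)$ such that $\int k(s,y,z)\,dz$ is bounded on $[0,T']\times\R^d$ for each $T'<T$. A marked jump $(s,z)$ with $s<T$ is \emph{selected} if its mark is less than $k(s,Z_{s-},z)/j(z)$. The selected jumps have compensator $k(s,Z_{s-},z)\,dz\,ds$. Let $\sigma$ be the time of the first of them, and $\sigma=\infty$ if there is none. The strong Markov property at $\sigma$ and the compensation formula give
\begin{equation}\label{eq:sel}
\P_x(\sigma<T,\ Z_T\in A)=\E_x\int_0^T\I{s\le\sigma}\int k(s,Z_s,z)\,P_{T-s}(Z_s+z,A)\,dz\,ds .
\end{equation}
Selection only labels jumps. It does not change the process.

\subsection{Proof of Proposition~\ref{p:comp}. Upper estimate}

We select smaller and smaller jumps as the time $T=t$ approaches, so that one of them is sure to occur. Divide $[0,t)$ into consecutive intervals $I_0,I_1,\dots$ of lengths $t_n=2^{-n-1}t$. For a small universal $\eta>0$ define $\delta_n\le1$ and $\rho_n\ge2R_0$ by
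\[
\delta_n^\alpha=\eta\,4^{-n}t,\qquad \rho_n^\gamma=\eta^{-1}4^n(1+\lambda/t),
\]
and put
\[
k(s,y,z)=c_0\,\delta_n^{-d-\alpha}\,\I{|y|\le\rho_n,\ |z|\le\delta_n},\qquad s\in I_n .
\]
Then $k\le j$. While $s\in I_n$ and $|Z_s|\le\rho_n$, selected jumps occur at the rate $M_n=c_0\omega_d\delta_n^{-\alpha}$, where $\omega_d$ is the volume of the unit ball.

Let $\Omega_n$ be the event that no jump is selected before $I_n$. Let $S_n$ be the amount of time in $I_n$ during which $|Z|\le\rho_n$. By the compensation formula,
\[
\P_x(\Omega_n)\ge\P_x(\sigma\in I_n)=M_n\,\E_x\int_{I_n}\I{s\le\sigma,\ |Z_s|\le\rho_n}\,ds
\ge\tfrac12M_nt_n\,\P_x(\Omega_{n+1},\ S_n\ge t_n/2).
\]
By the Markov property at the left end of $I_n$ and \eqref{eq:occ} with $T=t_n/\lambda$,
\[
\P_x(\Omega_n,\ S_n<t_n/2)\le C\rho_n^{-\gamma}(1+\lambda/t_n)\,\P_x(\Omega_n).
\]
Both $(M_nt_n)^{-1}$ and $\rho_n^{-\gamma}(1+\lambda/t_n)$ are at most $C\eta2^{-n}$, with $C$ independent of $\eta$. We fix $\eta$ so small that $\P_x(\Omega_{n+1})\le2^{-n}\P_x(\Omega_n)$. Then
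\[
\P_x(\Omega_n)\le2^{-n(n-1)/2},
\]
and in particular $\sigma<t$ a.s. For $s\in I_n$ we have
\[
k(s,y,z)\le c_0\delta_n^{-d-\alpha}(2+\rho_n)^{d+\beta}w(y+z)
\le C^{n+1}(1+\lambda/t)^{(d+\beta)/\gamma}\,t^{-1-\theta}\,w(y+z).
\]
We insert this bound into \eqref{eq:sel} and substitute $y=Z_s+z$ in the inner integral. This gives
\[
P_t(x,A)\le(1+\lambda/t)^{(d+\beta)/\gamma}\,t^{-1-\theta}\sum_{n\ge0}C^{n+1}2^{-n(n-1)/2}\int_{I_n}\!\int w(y)P_{t-s}(y,A)\,dy\,ds .
\]
Since $\sup_nC^{n+1}2^{-n(n-1)/2}<\infty$, we obtain \eqref{eq:up}. \qed

\subsection{Proof of Proposition~\ref{p:comp}. Lower estimate}

By \eqref{eq:tight} there is a universal $R_1$ such that $\P_x(|Z_s|\le R_1)\ge3/4$ for all $x$ and all $s\ge\lambda$. Take $T=2t$ and
\[
k(s,y,z)=\eta\,w(y+z)\,\I{s\ge t,\ |y|\le R_1}.
\]
For $|y|\le R_1$ we have $j(z)\ge c_0w(z)\ge c_0(1+R_1)^{-d-\beta}w(y+z)$. We may therefore choose a universal $\eta>0$ for which $k\le j$ and $\eta\int w\le1/4$. Then $\P_x(\sigma<2t)\le1/4$, so that $\P_x(s\le\sigma,\ |Z_s|\le R_1)\ge1/2$ for $t\le s<2t$. Now \eqref{eq:sel} gives $P_{2t}(x,\cdot)\ge\frac\eta2\Gamma_t$. \qed

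\section{Transitions between cubes. Proof of Theorem~\ref{th:unif}}\label{s:cubes}

\subsection{Densities and eigenvalues}

Inequality \eqref{eq:low} with $t=1$ is Doeblin's condition. Hence the stationary law $\pi$ is unique, and $\Gamma_t\le\Gamma_1\le C\pi$ for $t\le1$. Since $\int wP_ug\,dy\to\int wg\,dy$ as $u\downarrow0$ for $g\in C_b$, the measures $\Gamma_1$ and $\pi$ have full support.

\begin{proof}[Proof of Theorem~\ref{th:unif}(a)]
The upper bound follows from \eqref{eq:up} and $\Gamma_t\le C\pi$. For the lower bound we use \eqref{eq:up} and then \eqref{eq:low}:
\[
\pi=\pi P_{t/2}\le Ct^{-1-\theta}\Gamma_{t/2}\le Ct^{-1-\theta}P_t(x,\cdot).\qedhere
\]
\end{proof}

For every $t>0$, \eqref{eq:up} shows that $P_t(x,dy)=p_t(x,y)\pi(dy)$ with a bounded measurable density. Below, $\|\cdot\|$ is the norm of $L^2(\pi)$ and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem~\ref{th:unif}(b)]
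The strongly continuous contraction semigroup $(P_t)$ is compact for $t>0$, so its generator has compact resolvent. By stationarity, $\int p_t(x,y)\pi(dx)=1$ for $\pi$-a.e.\ $y$, and hence for $\Gamma_t$-a.e.\ $y$. For $\lambda\le t\le1$, \eqref{eq:up} therefore gives
\begin{equation}\label{eq:hs}
\|P_t\|_{HS}^2=\iint p_t(x,y)P_t(x,dy)\pi(dx)\le Ct^{-1-\theta}\iint p_t(x,y)\pi(dx)\Gamma_t(dy)\le Ct^{-\theta}.
\end{equation}
Let $z_k$ be the eigenvalues of the generator. Its root subspaces are invariant under $P_t$, which has the eigenvalues $e^{tz_k}$ on them. By Schur's inequality, $\sum_k|e^{tz_k}|^2\le\|P_t\|_{HS}^2$. It remains to take $t=1/\Lambda$.
\end{proof}

\subsection{Dependence on the initial point}

Put $F_t(x)=p_t(x,\cdot)\in L^2(\pi)$. For $\lambda\le t\le1$ we have
\begin{equation}\label{eq:F}
\|F_t(x)\|^2\le\|p_t(x,\cdot)\|_\infty\le Ct^{-1-\theta},\qquad x\in\R^d .
\end{equation}
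Thus $P_tf(x)=\la F_t(x),f\ra$ is defined at every point for real $f\in L^2(\pi)$. Approximating $f$ by bounded continuous functions, we see that $P_tf\in C_b$.

Let $E$ be the conditional expectation under $\pi$ given the partition of Theorem~\ref{th:unif}(c).

\begin{prop}\label{p:cube}
For $2\lambda\le t\le1$,
\[
\|(I-E)P_t\|_{HS}^2=\int\|F_t-EF_t\|^2\,d\pi\le Ct^{-1-\theta}\big(\delta^\alpha+\kappa(\e)\big).
\]
\end{prop}

For a function $F$ on $\R^d$ with values in a Hilbert space, define
\[
\D(F)=\iint\|F(x+z)-F(x)\|^2\,j(z)\,dz\,\pi(dx).
\]

\begin{lemma}\label{l:energy}
$\D(F_t)\le Ct^{-1-\theta}$ for $2\lambda\le t\le1$.
\end{lemma}

\begin{proof}
Let $g\in C_b$ be real, and let $Z_0$ have the law $\pi$. Since $P_sg(y)$ is jointly continuous, the bounded martingale $P_{T-s}g(Z_s)$, $0\le s\le T$, has the jumps $P_{T-s}g(Z_s)-P_{T-s}g(Z_{s-})$. The expected sum of their squares is at most $\E g(Z_T)^2$. By the compensation formula and \textbf{L2},
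\[
\int_0^T\D(P_sg)\,ds\le\|g\|^2 .
\]
Take $T=t/2$ and $g=P_{t/2}f_k$, where $(f_k)$ is a real orthonormal basis of $L^2(\pi)$, and sum over $k$. Parseval's identity and \eqref{eq:hs} give
\[
\int_{t/2}^t\D(F_s)\,ds\le\|P_{t/2}\|^2_{HS}\le Ct^{-\theta}.
\]
Finally, $F_t(x)=P_{t-s}^*F_s(x)$ for every $x$, and $P_{t-s}^*$ is a contraction. Hence $\D(F_t)\le\D(F_s)$ for $s\le t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cube}]
Let $B$ be one of the cubes. The mean value minimises the quadratic deviation, and $\delta^{-d}\le C\delta^\alpha j(y-x)$ for $x,y\in B$. Therefore
\begin{align*}
\int_B\|F_t-EF_t\|^2d\pi&\le\delta^{-d}\int_B\int_B\|F_t(x)-F_t(y)\|^2\,\pi(dx)\,dy\\
&\le C\delta^\alpha\int_B\int\|F_t(x+z)-F_t(x)\|^2j(z)\,dz\,\pi(dx).
\end{align*}
We sum over the cubes and apply Lemma~\ref{l:energy}. The merged cell has measure at most $C\kappa(\e)$ by \eqref{eq:mom}, so by \eqref{eq:F} it contributes at most $Ct^{-1-\theta}\kappa(\e)$.
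\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}(c)]
For $1\le k\le N$ consider the random sequence whose first $k$ cells are those of $Z_t,\dots,Z_{kt}$, and which then continues as the Markov chain. For $k=1$ this is the chain, and for $k=N$ it is the true sequence. By the Markov property of $Z$, the laws for $k$ and $k+1$ differ in total variation by at most
\[
\E_x\|(F_t-EF_t)(Z_{kt})\|_{L^1(\pi)}\le\|F_{kt}(x)\|\,\Big(\int\|F_t-EF_t\|^2d\pi\Big)^{1/2}.
\]
As $\|F_{kt}(x)\|\le\|F_t(x)\|$, the claim follows from \eqref{eq:F} and Proposition~\ref{p:cube}.
\end{proof}

\section{Metastable behaviour. Proof of Theorem~\ref{th:main}}\label{s:meta}

Let $\e_n\downarrow0$. We replace the index $\e_n$ by $n$, and write $\la\cdot,\cdot\ra_n$ and $\|\cdot\|_n$ for the scalar product and the norm of $L^2(\pi_n)$. By \eqref{eq:mom} we may assume that $\pi_n$ converges weakly to a law $\pi$ carried by the ball $|y|\le2R_0$. From now on $\pi$ denotes this limit.

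\subsection{Convergence of operators}

Let $\mathcal T$ be the algebra of bounded Borel functions which are continuous $\pi$-a.e. For $f\in\mathcal T$ we have $\|f\|_n\to\|f\|$. For uniformly bounded operators $S_n$ on $L^2(\pi_n)$ and a bounded operator $S$ on $L^2(\pi)$ we write $S_n\to S$ if
\[
\la S_nf,g\ra_n\to\la Sf,g\ra,\qquad f,g\in\mathcal T .
\]
It suffices to check this on a subset of $C_b$ which is dense in $L^2(\pi)$. Hence every bounded sequence has a convergent subsequence. Moreover $\|S\|\le\liminf\|S_n\|$, and convergence is preserved under composition with the operator of multiplication by a function from $\mathcal T$.

We place the origin of the dyadic grids so that all their hyperplanes are $\pi$-null. Let $E^n_m$ and $E_m$ be the orthogonal projections, in $L^2(\pi_n)$ and $L^2(\pi)$, onto the span of the indicators of the finitely many cubes $B$ of side $2^{-m}$ with $\pi(B)>0$. Clearly $E_m\to I$ strongly. We call a sequence $(K_n)$ \emph{regular} if
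\[
\lim_{m\to\infty}\limsup_{n\to\infty}\|(I-E^n_m)K_n\|=0 .
\]

\begin{lemma}\label{l:op}
Let $K_n\to K$ be regular.
\begin{enumerate}
\item[(a)] $K$ is compact.
\item[(b)] If $S_n\to S$, then $S_nK_n\to SK$.
\item[(c)] Let $O\subset\mathbb C$ be a disc or an annulus with $0\notin\bar O$, whose boundary does not meet the spectrum of $K$. Then for large $n$ the operators $K_n$ and $K$ have the same number of eigenvalues in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $S_n\to S$ we have $S_nE^n_mK_n\to SE_mK$, because
\[
\la S_nE^n_mK_nf,g\ra_n=\sum_B\pi_n(B)^{-1}\la K_nf,\one_B\ra_n\la S_n\one_B,g\ra_n
\]
is a finite sum. Taking $S_n=I$ we find that $\|(I-E_m)K\|\to0$, which proves (a). Letting $m\to\infty$ for general $S_n$ proves (b).

For an operator $A$ without spectrum on $\partial O$, let $\#A$ be the rank of its Riesz projection for $O$. Suppose that the resolvent of $A$ is bounded by $M$ on $\partial O$ and that $\|A'-A\|\le1/(2M)$. Then the resolvent of $A'$ is bounded there by $2M$, and $\#A'=\#A$, since the projection varies continuously along the segment from $A$ to $A'$.

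By (a), $E_mKE_m\to K$ in norm. For fixed $m$, the matrix of $E^n_mK_nE^n_m$ in the basis of normalised indicators converges to that of $E_mKE_m$. So for all large $m$ and $n\ge n(m)$ we have $\#(E^n_mK_nE^n_m)=\#K$, with a resolvent bound independent of $m$ and $n$. The same holds for $E^n_mK_n$, which is block triangular with diagonal blocks $E^n_mK_nE^n_m$ and $0$ and with a uniformly bounded off-diagonal block. By regularity, $\|K_n-E^n_mK_n\|$ is as small as we like if first $m$ and then $n$ are large. This proves (c).
\end{proof}

The operators $P^n_t$ may oscillate rapidly in $t$, for instance because of a limit cycle. We therefore smooth them in time. For $\phi\in L^1(0,\infty)$, extended by zero to the line, put
\[
P^n(\phi)=\int_0^\infty\phi(t)P^n_t\,dt,\qquad \tau_s\phi=\phi(\cdot-s),\qquad e_h=h^{-1}\one_{[0,h]} .
\]

\begin{lemma}\label{l:reg}
The sequences $(P^n_t)$, $t>0$, and $(P^n(\phi))$, $\phi\in L^1(0,\infty)$, are regular.
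\end{lemma}

\begin{proof}
Let $t\le1$. The union of the $\pi$-null cells has $\pi_n$-measure tending to zero. Hence Proposition~\ref{p:cube} and \eqref{eq:F} give $\limsup_n\|(I-E^n_m)P^n_t\|^2\le Ct^{-1-\theta}2^{-m\alpha}$. The norm $\|(I-E^n_m)P^n_t\|$ does not increase with $t$, which covers $t>1$ and also gives
\[
\|(I-E^n_m)P^n(\phi)\|\le\int_0^t|\phi|+\|\phi\|_1\|(I-E^n_m)P^n_t\| .
\]
We let $n\to\infty$, $m\to\infty$ and $t\downarrow0$, in this order.
\end{proof}

If $\phi$ vanishes on $[0,s]$ for some $s>0$, put $\ell^n(\phi)f=(P^n(\phi)f)(x)$. By \eqref{eq:two}, for large $n$ this functional has norm at most $C_s\|\phi\|_1$ on $L^2(\pi_n)$. We regard it as an operator with values in the constants. As $L^1$ is separable, we can pass to a subsequence along which
\[
P^n(\phi)\to P(\phi),\qquad \ell^n(\phi)\to\ell(\phi)
\]
for all admissible $\phi$. This is the subsequence of Theorem~\ref{th:main}. We have $\|P(\phi)\|\le\|\phi\|_1$, and by Lemmas~\ref{l:op} and~\ref{l:reg}
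\begin{equation}\label{eq:conv}
P(\phi)P(\psi)=P(\phi*\psi),\qquad \ell(\phi)P(\psi)=\ell(\phi*\psi).
\end{equation}
If $\phi$ is a probability density, then $P(\phi)$ is a Markov operator: it is positive and preserves $1$ and $\pi$.

\subsection{The limiting process}

\begin{prop}\label{p:limit}
There are a $\sigma$-algebra $\mathcal G$, Markov operators $T_t$, $t\ge0$, on $L^2(\pi)$, and probability measures $\ell_t$, $t>0$, with the following properties.
\begin{enumerate}
\item[(a)] $T_t$ is strongly continuous in $t$, $T_sT_t=T_{s+t}$ and $\ell_sT_t=\ell_{s+t}$. The operator $\Pi=T_0$ is the conditional expectation given $\mathcal G$.
\item[(b)] $P(\phi)=\int\phi(t)T_t\,dt$ and $\ell(\phi)=\int\phi(t)\ell_t\,dt$.
\item[(c)] For $0<t\le1$, $T_t$ and $\ell_t$ have densities with respect to $\pi$ between $C^{-1}t^{1+\theta}$ and $Ct^{-1-\theta}$.
\item[(d)] $\pi\in\M$, and the operators $U_sf=f\circ\Phi_s$ satisfy $U_s\Pi=\Pi U_s=\Pi$ for $s\ge0$.
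\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\mathcal H$ be the closed linear span of the ranges of all $P(\psi)$. By \eqref{eq:conv}, $P(e_h)\to I$ strongly on $\mathcal H$ as $h\downarrow0$. Let $\Pi$ be a weak limit point of $P(e_h)$. It is a contraction with range in $\mathcal H$ and is the identity on $\mathcal H$, so it is the orthogonal projection onto $\mathcal H$. Letting $h\downarrow0$ in $P(\phi)P(e_h)=P(\phi*e_h)$ gives $P(\phi)\Pi=P(\phi)$. Thus all $P(\phi)$ vanish on $\mathcal H^\perp$.

It follows that the strong limit $T_t=\lim_{h\downarrow0}P(\tau_te_h)$ exists. It is a Markov operator, vanishes on $\mathcal H^\perp$, and satisfies
\[
T_tP(\psi)=P(\tau_t\psi).
\]
This identity gives the semigroup property, the strong continuity, $T_0=\Pi$ and the first formula in (b). If $f\in\mathcal H$, then $\Pi|f|\ge|f|$ and both sides have the same integral, so $|f|\in\mathcal H$. A closed sublattice of $L^2(\pi)$ which contains the constants has the form $L^2(\mathcal G,\pi)$. This defines $\mathcal G$.

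2. For $s>0$ let $\ell'$ be a weak limit point of $\ell(\tau_se_h)$ as $h\downarrow0$, and put $\ell_s=\ell'\Pi$. By \eqref{eq:conv}, $\ell_sP(\psi)=\ell(\tau_s\psi)$. Hence $\ell_sT_t$ and $\ell_{s+t}$ agree on $\mathcal H$, and both vanish on $\mathcal H^\perp$. Consequently $\ell(\tau_s\psi)=\int\psi(t)\ell_{s+t}\,dt$. This completes (a) and (b).

3. For large $n$, the kernel $P^n(\tau_te_h)$ obeys the bounds \eqref{eq:two} of time $t$. Tested against non-negative continuous functions, these bounds pass to the limits $n\to\infty$ and $h\downarrow0$, and they are preserved by $\Pi$. This proves (c).

4. Fix $s\ge0$. Since $X^\e_s(y)\to\Phi_s(y)$ locally uniformly in $y$, the stationary pair $(X^{\e_n}_0,X^{\e_n}_s)$ converges in law to $(\xi,\Phi_s\xi)$, where $\xi$ has the law $\pi$. Thus $\pi\in\M$ and $P^n_{\lambda_ns}\to U_s$. Moreover
\[
\|P^n_{\lambda_ns}P^n(\psi)-P^n(\psi)\|\le\|\tau_{\lambda_ns}\psi-\psi\|_1\to0 .
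\]
By Lemma~\ref{l:op}(b), $U_sP(\psi)=P(\psi)$, that is, $U_s\Pi=\Pi$. As $U_s$ is an isometry, $U_s^*\Pi=U_s^*U_s\Pi=\Pi$, and we take adjoints.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

1. \emph{The states.} Let $\mu_y=\pi(\,\cdot\,|\mathcal G)(y)$ be regular conditional probabilities, so that $\Pi f(y)=\mu_y(f)$. We apply $\Pi U_s=\Pi$ to rational $s$ and a countable determining family of continuous functions, and find that $\mu_y\in\M$ for $\pi$-a.e.\ $y$. Let $\hat\pi$ be the law of $\mu_y$. The map $y\mapsto\mu_y$ is $\mathcal G$-measurable, so for a.e.\ $y$ the measure $\mu_y$ is carried by $\{y':\mu_{y'}=\mu_y\}$. This gives the mutual singularity.

The functions $\Pi f$, $f\in C_b$, are dense in $\mathcal H$ and depend on $y$ only through $\mu_y$. We may therefore identify $\mathcal H$ with $L^2(\M,\hat\pi)$. By Proposition~\ref{p:limit} and Kolmogorov's extension theorem there is a Markov process $(Y_t)_{t>0}$ in $\M$ with semigroup $T_t$ and one-dimensional laws $\ell_t$. Its stationary law is $\hat\pi$. For real $g\in C(\M)$,
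\[
\E|g(Y_{t+u})-g(Y_t)|^2\le2\,\|d\ell_t/d\pi\|_\infty\,\la g,g-T_ug\ra ,
\]
so $Y$ is stochastically continuous. We have proved (b) and (c).

2. \emph{Convergence.} For $f_1,\dots,f_k\in C_b$ consider the functions
\[
\Psi_n(t_1,\dots,t_k)=\E_x\prod_{i=1}^kf_i(X^{\e_n}_{t_i/\lambda_n}),\qquad
\Psi(t_1,\dots,t_k)=\E\prod_{i=1}^kY_{t_i}(f_i).
\]
They are uniformly bounded, and $\Psi$ is continuous on $(0,\infty)^k$. On the set $0=t_0<t_1<\dots<t_k$ we use the variables $u_i=t_i-t_{i-1}$. On $\mathcal H$, the operator $g\mapsto\Pi(fg)$ is the multiplication by $\mu_y(f)$. Hence $\Psi=\ell_{u_1}f_1T_{u_2}f_2\cdots T_{u_k}f_k$ on this set. If $\phi_1,\dots,\phi_k\in L^1$ and $\phi_1$ vanishes near zero, repeated use of Lemma~\ref{l:op}(b) gives
\[
\int\Psi_n\prod_i\phi_i(u_i)\,du=\ell^n(\phi_1)f_1P^n(\phi_2)f_2\cdots P^n(\phi_k)f_k\longrightarrow\int\Psi\prod_i\phi_i(u_i)\,du .
\]
Such products span a dense subspace of $L^1$, and the other orderings of the $t_i$ are treated in the same way. Therefore $\Psi_n\to\Psi$ weakly${}^*$ in $L^\infty((0,\infty)^k)$.

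The expectation $\E\prod_i\bar X^{\e_n,h}_{t_i}(f_i)$ is the average of $\Psi_n$ over the cube $\prod_i[t_i,t_i+h]$. For fixed $h$, the averages of $\Psi_n-\Psi$ are equicontinuous in $(t_i)$, so they tend to zero uniformly on bounded sets. By a diagonal argument this remains true with $h=h_n$, if $h_n\to0$ slowly enough, simultaneously for all $k$ and all $f_i$ from a countable convergence determining family. By the continuity of $\Psi$,
\[
\E\prod_i\bar X^{\e_n,h_n}_{t_i}(f_i)\to\E\prod_iY_{t_i}(f_i),\qquad t_1,\dots,t_k>0 .
\]
Times and functions may be repeated here. Thus all joint moments of these bounded variables converge, which proves (a).

3. \emph{The spectrum.} For $\phi(t)=e^{-t}$ we have $P^n(\phi)=(1-G_n)^{-1}$. The operator $P(\phi)$ equals $(1-G)^{-1}$ on $\mathcal H$ and zero on $\mathcal H^\perp$. By Lemma~\ref{l:op}, $P(\phi)$ is compact, and the non-zero eigenvalues of $P^n(\phi)$ converge to those of $P(\phi)$ with multiplicities. The map $z\mapsto(1-z)^{-1}$ turns this into the convergence asserted in (d). The bound on the number of eigenvalues of $G$ follows from Theorem~\ref{th:unif}(b) with $2\Lambda$ in place of $\Lambda$. \qed

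\section{Transitions between the attractors. Proof of Theorem~\ref{th:rates}}\label{s:rates}

We assume \textbf{L3} and keep the notation of Section~\ref{s:meta}. Constants may now depend on $b$. Let $A$ be an attractor with basin $D$. Since $\pi$ is invariant, $\pi(D\setminus A)=0$. Put
\[
g_A(y)=\begin{cases}-\nu_0(D^c-y),&y\in A,\\ \hphantom{-}\nu_0(D-y),&y\notin D.\end{cases}
\]
This function is bounded on $A$. It is strictly positive outside $D$, because $\nu_0(dz)\ge j(z)dz$.

\begin{prop}\label{p:sub}
For $t>0$,
\begin{equation}\label{eq:sub}
T_t\one_A\ge\one_A+\int_0^tT_sg_A\,ds\quad\pi\text{-a.e.},\qquad
\ell_t(A)\ge\one_D(x)+\int_0^t\ell_s(g_A)\,ds .
\end{equation}
\end{prop}

\subsection{Test functions}

We use the converse Lyapunov theorem \cite{Wil}: there is a $C^\infty$ function $V\colon D\to[0,\infty)$ with compact sublevel sets, which vanishes exactly on $A$ and satisfies $\la b,\nabla V\ra<0$ on $D\setminus A$.

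Fix $0<p<\min\{r,2\}$ and an integer $m\ge3$ with $m>r$ and $p(m-1)>r$. For $v>0$ put
\[
u=(V-v)_+,\qquad W=u^m,\qquad f_v=(1-W)_+^3\ \text{ in }D,\qquad f_v=0\ \text{ outside }D.
\]
Then $f_v\in C^2_c$, $f_v=1$ near $A$, and $f_v\uparrow\one_D$ as $v\to\infty$.

\begin{lemma}\label{l:test}
Fix $v$. There is a constant $C$ such that for every small $\eta>0$, uniformly in $y$ as $\e\downarrow0$,
\[
\lambda_\e^{-1}\big(\la b,\nabla f_v\ra+\mathcal I_\e f_v\big)(y)\ge\lambda_\e^{-1}\int_{|z|>\eta}[f_v(y+z)-f_v(y)]\,\nu_\e(dz)-C\eta^{m-r}-o(1).
\]
\end{lemma}

\begin{proof}
For $\e<\eta\le1$, the generator without the jumps larger than $\eta$ is
\[
\mathcal Af=\la b+a_\e,\nabla f\ra+\tfrac{\e^2}2\tr(\Sigma\nabla^2f)+\int_{|z|\le\eta}[f(\cdot+z)-f-\la z,\nabla f\ra]\,\nu_\e(dz),
\]
where $|a_\e|\le C\kappa(\e)$. We have to bound $\mathcal Af_v$ from below. Outside the compact set $K=\{V\le v+1\}$ the function $f_v$ vanishes, so $\mathcal Af_v\ge0$ there.

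Let $\eta$ be so small that the closed $\eta$-neighbourhood of $K$ lies in $D$. The function $s\mapsto(1-s)_+^3$ is convex and has slope in $[-3,0]$ for $s\ge0$. Hence $\mathcal Af_v\ge-3(\mathcal AW)_+$ on $K$. For small $\e$ we have $\la b+a_\e,\nabla W\ra\le-cu^{m-1}$ on $K$, with $c>0$. Also $|\nabla^2W(y+z)|\le C(u(y)^{m-2}+|z|^{m-2})$ for $y\in K$ and $|z|\le\eta$. With $s_\e=\e^2+\int_{|z|\le1}|z|^2\nu_\e(dz)$, we obtain on $K$
\[
\mathcal AW\le-cu^{m-1}+Cs_\e u^{m-2}+C\int_{|z|\le\eta}|z|^m\nu_\e(dz)
\le Cs_\e^{m-1}+C\int_{|z|\le\eta}|z|^m\nu_\e(dz).
\]
Since $\int_{|z|>1}|z|^p\nu(dz)<\infty$, we have $s_\e=O(\e^p)$, and so $s_\e^{m-1}=o(\lambda_\e)$. By \eqref{eq:kar}, the last integral is at most $(C\eta^{m-r}+o(1))\lambda_\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sub}]
Fix $v$ and $\eta$. The first term on the right in Lemma~\ref{l:test} is bounded and Lipschitz in $y$, uniformly in $\e$. By \textbf{L3} it converges locally uniformly to
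\[
J(y)=\int_{|z|>\eta}[f_v(y+z)-f_v(y)]\,\nu_0(dz),
\]
and by tightness the difference tends to zero in $L^2(\pi_n)$. We insert Lemma~\ref{l:test} into Dynkin's formula for $P^n_tf_v$, average the final time over $[t,t+h]$, and let $n\to\infty$ and then $h\downarrow0$. By Proposition~\ref{p:limit}(b),
\[
T_tf_v\ge f_v+\int_0^tT_sJ\,ds-Ct\eta^{m-r},\qquad
\ell_t(f_v)\ge f_v(x)+\int_0^t\ell_s(J)\,ds-Ct\eta^{m-r}.
\]
For the second inequality we have also used that a short initial time interval contributes at most a constant times its length.

If $\eta$ is small, the restriction $|z|>\eta$ does not affect $J(y)$ for $y\in A\cup D^c$, and this set has full $\pi$-measure. We may therefore let $\eta\downarrow0$. On the same set $f_v=\one_A$, and $J\uparrow g_A$ as $v\to\infty$. Monotone convergence gives \eqref{eq:sub}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rates}}

We write $g_j$ for $g_{A_j}$.

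(a) Integrating the first inequality in \eqref{eq:sub} against $\pi$ gives $\int g_i\,d\pi\le0$. Since $g_i>0$ outside $D_i$, we conclude that $\pi(A_i)>0$. Letting $t\downarrow0$ in \eqref{eq:sub} gives $\Pi\one_{A_i}\ge\one_{A_i}$, and the two sides have equal integrals. Thus $\mu_y(A_i)=\one_{A_i}(y)$ a.e., and $\one_{A_i}\in\mathcal H$ is identified with $\one_{\M_i}$.

Fix $i$. For all $j$, including $j=i$, put $\Delta_j(t)=t^{-1}(T_t\one_{A_j}-\one_{A_j})$. Since the basins cover almost all of $\R^d$, we have $\sum_jg_j=0$ on $A_i$. In particular $|g_j|\le M$ on $A_i$ for some constant $M$. By \eqref{eq:sub},
\[
\Delta_j(t)\ge\frac1t\int_0^tT_s(g_j\wedge M)\,ds\longrightarrow\Pi(g_j\wedge M)\quad\text{in }L^2(\pi),\qquad t\downarrow0,
\]
and on $A_i$ the limit equals $\mu_y(g_j)$. So the negative part of $\Delta_j(t)-\mu_y(g_j)$ tends to zero in $L^1(A_i,\pi)$ for every $j$. On $A_i$ we also have
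\[
\sum_j\Delta_j(t)\le0=\sum_j\mu_y(g_j),
\]
and the terms with $j\ne i$ are non-negative. By Fatou's lemma for the sum over $j$, the positive parts tend to zero as well. This proves (a).

(b) Put $q_j=-q_{jj}=\sum_{k\ne j}q_{jk}$, so that $q_{kj}=\mu_k(g_j)$ for all $k,j$. Let $p_j(t)$ denote either $\ell_t(A_j)$ with $x\in D_i$, or the value of $T_t\one_{A_j}$ at the atom $\mu_i$ of $\hat\pi$. The states other than the $\mu_k$ give a non-negative contribution to the integrals in \eqref{eq:sub}. Hence
\[
p_j(t)\ge\delta_{ij}+\int_0^t\sum_kp_k(s)q_{kj}\,ds .
\]
For $z>0$, the Laplace transforms satisfy $(z+q_j)\tilde p_j(z)\ge\delta_{ij}+\sum_{k\ne j}\tilde p_k(z)q_{kj}$. Iteration gives
\[
\tilde p_j(z)\ge\sum_{l\ge0}\ \sum_{i=i_0\ne i_1\ne\cdots\ne i_l=j}\frac1{z+q_{i_0}}\prod_{k=1}^l\frac{q_{i_{k-1}i_k}}{z+q_{i_k}} .
\]
The right side is the Laplace transform of the transition function of the chain. As the chain does not explode, its sum over $j$ is $1/z$, while $\sum_j\tilde p_j(z)\le1/z$. So equality holds for every $j$.

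In particular $Y_t\in\{\mu_1,\mu_2,\dots\}$ a.s., and by Theorem~\ref{th:main}(c) the law $\hat\pi$ is carried by this set. Thus $Y$ is the chain, and $\hat\pi$ is its unique stationary law. The limits of $\pi_\e$, of the functions $\Psi_n$ and of the eigenvalues do not depend on the subsequence, which proves (b).

(c) A finite chain does not explode, so (b) applies. Now $\pi$ is carried by $N$ points, $\Pi=I$ and $T_t=e^{tQ}$. For real $f\in\mathcal T$,
\[
\limsup_n\|f-P^n(e_h)f\|_n^2\le2\|f\|^2-2\la P(e_h)f,f\ra\to0,\qquad h\downarrow0 .
\]
Therefore $P^n_tf$ is approximated by $P^n(\tau_te_h)f$ in $L^2(\pi_n)$ and, by \eqref{eq:F}, at the point $x$. It follows that $P^n_t\to T_t$ and $P^n_tf(x)\to\ell_t(f)$ for each $t>0$. Lemmas~\ref{l:op}(b) and~\ref{l:reg} give the convergence of the finite-dimensional distributions without averaging.

Let $\Lambda$ be larger than the moduli of the eigenvalues of $Q$. We apply Lemma~\ref{l:op}(c) to $P^n_1\to e^Q$ and the annulus $e^{-\Lambda}<|\zeta|<2$. It shows that for large $n$ the generator $G_n$ has at most $N$ eigenvalues with real part greater than $-\Lambda$. By Theorem~\ref{th:main}(d), $N$ of its eigenvalues converge to those of $Q$. \qed

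\section{Optimality}\label{s:sharp}

In this section $L$ is the isotropic $\alpha$-stable process.

\subsection{The exponents}

Let $b=-\nabla U$ with $U(y)=\sum_{i=1}^du(y_i)$. Here $u$ is a smooth Morse function with $u'(s)=s^3$ for $|s|\ge2$ and $|u'|\le8$ on $[-2,2]$. All these fields satisfy \textbf{B2} with the same constants, and Theorem~\ref{th:rates}(c) applies to them.

First let $u$ have $K$ minima, each at distance at least $1/K$ from the maxima. Then $U$ has $K^d$ wells, and $q_i\le CK^\alpha$ for all of them. All eigenvalues of $Q$ have modulus at most $2\max_i q_i$. For small $\e$, the operator $G_\e$ therefore has at least $K^d$ eigenvalues with real part at least $-3CK^\alpha$. So the exponent $\theta$ in Theorem~\ref{th:unif}(b) cannot be lowered.

Next let $u$ have the minima $-1,0,1$ and the maxima $\pm\delta$, with $\delta$ small. Give the index $0$ to the well $(-\delta,\delta)^d$. Then $q_0$ is a constant multiple of $\delta^{-\alpha}$, while $q_{k0}\le C\delta^d$ for $k\ne0$. The stationary weight of this well is thus at most $C\delta^{d+\alpha}$. The chain started in it stays there up to time $t=\delta^\alpha$ with a probability independent of $\delta$. For small $\e$ it follows that $\|p^\e_t(0,\cdot)\|_\infty\ge c\delta^{-d-\alpha}=ct^{-1-\theta}$. So the upper bound in \eqref{eq:two} has the right order.

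\subsection{Subsequences are necessary}

Let $d=2$, put $g(s)=\sin\ln\ln(e+s^{-2})$ for $s\ne0$, $g(0)=0$, and
\[
b(y)=\Big(-y_1^5,\ -y_1^2\,(y_2-g(y_1))-(|y_2|-2)_+^3\operatorname{sgn}y_2\Big).
\]
This field is $C^1$ and satisfies \textbf{B2}. Define $\delta=\delta(\e)$ by $\delta^{4+\alpha}=\e^\alpha$. By scaling, the law of $\xi=y_1/\delta$ under $\pi_\e$ does not depend on $\e$. It is the stationary law of $d\xi=-\xi^5dt+dL^1$, where $L^1$ is the first coordinate of $L$. This law has full support, and its second moment is finite by \eqref{eq:mom}.

Let $\phi(s)=s^2/(1+s^2)$ and $\psi(s)=s\phi'(s)$, so that $|\phi'|\le1$ and $\psi(s)>0$ for $s\ne0$. We apply It\^o's formula to $\phi(y_2-g(\delta))$ in the stationary regime. The noise term is $O(\e^\alpha)$, and the cubic term of $b$ gives a non-positive contribution. After division by $\delta^2$ we get
\[
\int\xi^2\,\psi(y_2-g(\delta))\,d\pi_\e\le C\delta^{2+\alpha}+\int\xi^2\,|g(\delta\xi)-g(\delta)|\,d\pi_\e .
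\]
The right side tends to zero by dominated convergence.

For any $c\in[-1,1]$ there is a sequence $\e\downarrow0$ along which $g(\delta)\to c$. By the last inequality, every limit point of $\pi_\e$ along this sequence gives the point $(0,c)$ a mass of at least $\P(\xi\ne0)>0$. No probability measure does so for all $c$. Hence $\pi_\e$ has no limit as $\e\downarrow0$.

\appendix

\section{Existence of the solution}\label{a:ex}

For a fixed path of $L$, the function $y=X^\e-\e L$ solves the ordinary differential equation $\dot y=b(y+\e L_t)$. By \textbf{B1} it has a unique solution up to the time at which it leaves every bounded set. The proof of \eqref{eq:exit} uses only the stopped process, and letting $\rho\to\infty$ there shows that this time is a.s.\ infinite for every initial point.

If the solution from $x$ exists on $[0,T]$, Gronwall's lemma shows that the solutions from $x'$ converge to it uniformly on $[0,T]$ as $x'\to x$. Since $L$ has no fixed times of discontinuity, $P^\e_tg(x)$ is jointly continuous in $(t,x)$ for $g\in C_b$. The same argument gives $X^\e_s(y)\to\Phi_s(y)$ as $\e\downarrow0$, a.s.\ and locally uniformly in $y$. By uniqueness, $X^\e$ is strongly Markov with respect to any right-continuous filtration for which $L$ is a L\'evy process.

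\section{Regular variation}\label{a:rv}

Let $H$ be regularly varying with index $-r<0$. We use two facts from \cite[Section 1.5]{BGT}. By Karamata's theorem, for $m>\max\{r,2\}$,
\begin{equation}\label{eq:kar}
\int_{|z|\le u}|z|^m\nu(dz)\sim\frac r{m-r}\,u^mH(u),\qquad u\to\infty .
\end{equation}
By Potter's bounds, for $\alpha<r<\beta$ there is $c>0$ such that
\[
H(v)/H(u)\ge c\min\{(v/u)^{-\alpha},(v/u)^{-\beta}\},\qquad u,v\ge1 .
\]

Suppose now that, for some $c>0$ and $0<\alpha<\min\{r,2\}$,
\[
\nu(dz)\ge c|z|^{-d}H(|z|)\,dz\ \text{ on }|z|\ge1,\qquad \nu(dz)\ge c|z|^{-d-\alpha}dz\ \text{ on }|z|<1 .
\]
Then \textbf{L2} holds with this $\alpha$ and any $\beta>r$. Indeed, on $|z|\ge\e$ we have $\nu_\e(dz)\ge c|z|^{-d}H(|z|/\e)dz$, and Potter's bounds apply. On $|z|<\e$ we have $\nu_\e(dz)\ge c\e^\alpha|z|^{-d-\alpha}dz$, and $\lambda_\e\le C\e^\alpha$. For example, $\nu(dz)=|z|^{-d-\alpha}(1+|z|)^{\alpha-r}dz$ satisfies \textbf{L1}--\textbf{L3}, and here $r>0$ is arbitrary.

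\end{document}
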